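\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsthm,amssymb,a4wide}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\OO{\mathcal{O}}
\def\Sk{\mathcal{S}}
\def\TT{\mathcal{T}}
\def\cl{\mathrm{cl}}
\def\tr{\mathrm{tr}}
\def\End{\mathrm{End}}
\def\cu{{\cup}}
\def\ca{{\cap}}
\def\eps{\epsilon}
\def\om{\omega}

\newtheorem{theor}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{conj}[equation]{Conjecture}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Trivial links in the fourth skein module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Przytycki and Tsukamoto conjectured the existence of two polynomial invariants of unoriented links which satisfy a cubic skein relation and take the value $t^n$ on the trivial link with $n$ components, $t$ being a free variable. We prove that neither of them exists. More precisely, we determine all the linear relations between trivial links in the two skein modules involved: over the field of fractions, the trivial links span spaces of dimension $3$ and $2$. It follows that both modules have torsion. The relations come from an identity inside the cubic Hecke algebra on 5 strands, which we deduce from the geometry of the reflection group $G_{32}$.
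\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Context}

Let $L_0$ be an unoriented link, and let $L_k$ be obtained from it by inserting $k$ right-handed half twists between two neighbouring arcs. We let $T_n$ denote the trivial link with $n$ components. A linear relation between $L_0,L_1,L_2$ leads to the Kauffman bracket. The next case is a relation between $L_0,L_1,L_2,L_3$. Together with a framing relation, it defines the \emph{fourth skein module} of the 3-sphere. On braids it is the defining relation of the cubic Hecke algebra, and the linear forms on the module provide Markov traces which do not see orientations.

This module was studied by Przytycki and Tsukamoto \cite{PT}. They showed that algebraic links and closed 3-braids are linear combinations of trivial links, and they found necessary conditions on the coefficients for the trivial links to be linearly independent. This led them to the following conjecture (see also \cite{PRZ} and the problem list \cite[\S 4]{OHT}).

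\begin{conj}[Przytycki--Tsukamoto] \label{conjPT} {\ }
\begin{enumerate}
\item There is an invariant $P_1(L) \in \Z[x,t]$ of unoriented links such that $P_1(T_n) = t^n$ and
$$
P_1(L_0) + xP_1(L_1) - xP_1(L_2) - P_1(L_3) = 0.
$$
\item There is an invariant $P_2(L) \in \Z[A^{\pm 1},t]$ of unoriented framed links, which a positive twist of the framing multiplies by $-A^3$, such that $P_2(T_n) = t^n$ and
$$
P_2(L_0) + A(A^2+A^{-2})P_2(L_1) + (A^2+A^{-2})P_2(L_2) + AP_2(L_3) = 0.
$$
\end{enumerate}
\end{conj}

For $x=0$, and for $A^4=-1$, the skein relation is a 3-move. Such an invariant then exists, and is built from the number of Fox 3-colourings. The conjecture says that it can be deformed, which would give two new 2-variable link polynomials.

Much has since been learnt on whether the trivial links \emph{generate} these modules. They do not, because D\c{a}bkowski and Przytycki disproved the Montesinos--Nakanishi 3-move conjecture \cite{DP}, and the smallest counterexamples to the latter have 20 crossings \cite{BBG}. These results bear on the uniqueness of $P_1$ and $P_2$. Their existence requires the \emph{independence} of the trivial links, and to our knowledge it has remained open. We refer to \cite{FUND} for a recent account of cubic skein modules.

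\subsection{Presentation}

We let $\Sk_1$ and $\Sk_2$ denote the modules over $\Z[x]$ and $\Z[A^{\pm1}]$ generated by the nonempty links, subject to the skein and framing relations of parts (i) and (ii) of the conjecture.

\begin{theor} \label{theomain}
The elements
\begin{align*}
R_1 &= (x+1)T_4 - (x^2+4x+1)T_3 - 3(x+3)T_2 + (x+3)^2T_1, \\
R_2 &= T_3 - (A^2+A^{-2})T_2 + (A^4-1+A^{-4})T_1
\end{align*}
are nonzero torsion elements of $\Sk_1$ and $\Sk_2$. Over the field of fractions, every linear relation between trivial links in $\Sk_i$ is a combination of those obtained from $R_i=0$ by adding trivial components. In particular the trivial links span a space of dimension $3$ in $\Sk_1 \otimes \Q(x)$, and of dimension $2$ in $\Sk_2 \otimes \Q(A)$.
\end{theor}

An invariant with values in a torsion-free module has to vanish on $R_i$, so we get the following.

\begin{cor}
Both parts of conjecture \ref{conjPT} are false, even if $P_1$ and $P_2$ are allowed to take their values in $\Q(x,t)$ and $\Q(A,t)$.
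\end{cor}

The values of $t$ which survive all belong to known invariants. In the first case they come from the constant invariant, the Brandt--Lickorish--Millett--Ho polynomial, and the product of the Jones polynomial with its mirror image. In the second case they come from two specializations of the Kauffman bracket.

Our method has a parallel in the classification by Marin and Wagner of the Markov traces on the BMW algebras \cite{MW}. They study a relation through the irreducible representations of a finite-dimensional cubic Hecke algebra, and close it up. The outcome is a linear recurrence on the values taken by trivial links, together with isolated parameters at which additional traces appear (see \cite[\S 5.4 and proposition 6.3]{MW}). The first family of the conjecture has eigenvalues $a,b,c$ with $a=bc=1$, so it lies on the special line which they single out.

Their traces factor through a quotient defined on 3 strands. Here nothing is imposed beyond the cubic relation, and the additional relation has to be found. It lives on 5 strands. We show that, for suitable idempotents $e$ on 4 strands, a certain combination of $es_4e$ and $es_4^{-1}e$ is $e$ times a polynomial in the full twist. It therefore commutes with every tangle which commutes with $e$, whether this tangle is a braid or not. Closing up this commutation in two ways gives the recurrence. The algebra on 5 strands has dimension $155520$, but we only use the configuration of the 40 mirrors of $G_{32}$, and all the computations are made by hand.

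We rely on Marin's freeness theorem \cite{MAR}. The computation of the full twist by a determinant is classical, see \cite{BM}. Small representations of braid groups were used to constrain categorical dimensions by Tuba and Wenzl \cite{TW}, and a collapse of the Markov traces on another cubic quotient was found by Orevkov \cite{ORE}.

\subsection{Organisation of the paper}

In \S 2 we gather what we need on cubic Hecke algebras and reflection groups. The identity on 5 strands is proved in \S 3. In \S 4 we turn it into a linear relation between trivial links. In \S 5 we compute this relation at the point where the skein relation becomes a 3-move, and the theorem follows in \S 6.

We work in a formal neighbourhood of that point. We let $\OO = \C[[h]]$ and $K = \C((h))$, and we fix a primitive cube root of unity $\om$ and $A_0 \in \C$ with $A_0^4=-1$. In both cases the skein relation is a unit times $(s-a)(s-b)(s-c)$, where $s$ is the half twist and $a,b,c$ are as follows.
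$$
\begin{array}{|c|c|c|c|c|c|c|}
\hline
\mbox{Case} & \mbox{Parameter} & a & b & c & (u_a,u_b,u_c) & \eps \\
\hline
1 & x = -1-b-c & 1 & \om\exp(h) & \om^2\exp(-h) & (0,1,-1) & 1 \\
\hline
2 & A = A_0\exp(h) & -A^{-3} & \om A & \om^2 A & (-3,1,1) & -1 \\
\hline
\end{array}
$$
Here $a = a_0\exp(u_ah)$, and similarly for $b$ and $c$. In both cases
$$
c_0 = \om b_0, \qquad a_0 = \om^2 b_0, \qquad \eps = a_0^4 = b_0^{12}.
$$

\section{Preliminaries on the cubic Hecke algebras on at most 5 strands}

\subsection{Deformations}

We let $s_1,\dots,s_{n-1}$ denote the Artin generators of the braid group $B_n$, and $z_n = (s_1\cdots s_{n-1})^n$ the full twist. We set $y_n = z_nz_{n-1}^{-1}$, so that $y_{n+1} = s_ny_ns_n$. We let $H_n$ denote the quotient of $\OO B_n$ by the relation
$$
(s_1-a)(s_1-b)(s_1-c) = s_1^3 - p_1s_1^2 + p_2s_1 - p_3 = 0.
$$
Let $\Gamma_n$ be the quotient of $B_n$ by the relations $s_i^3=1$, and let $r_i,\bar z_n \in \Gamma_n$ be the images of $s_i,z_n$. Then $s_i \mapsto b_0r_i$ identifies $H_n/hH_n$ with $\C\Gamma_n$.

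For $n \leq 5$ the group $\Gamma_n$ is finite \cite{COX1}, and $H_n$ is a free $\OO$-module of rank $|\Gamma_n|$ \cite{MAR}. Since $\OO$ is complete, $H_n$ is then a product of matrix algebras over $\OO$, and each irreducible representation of $\Gamma_n$ has a unique lift to $H_n$.

\subsection{The reflection groups}

The groups $\Gamma_3 \subset \Gamma_4 \subset \Gamma_5$ are the unitary reflection groups $G_4$, $G_{25}$, $G_{32}$, of orders $24$, $648$, $155520$. The group $\Gamma_5$ acts on $\C^4$, and $r_i$ is the reflection with eigenvalue $\om$ along a unit vector $\rho_i$. The $\rho_i$ form a basis, and $\rho_i \perp \rho_j$ exactly when $|i-j| \geq 2$. We call \emph{roots} the 240 vectors in the orbit of $\rho_1$, which are the vertices of the Witting polytope. We reserve the word \emph{line} for the 40 complex lines that they span. Two distinct lines are \emph{adjacent} if they are not orthogonal. The following facts are classical, see \cite[ch.~12 and 13]{COX2} and \cite[ch.~8]{LT}.

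\begin{itemize}
\item[(R1)] The reflections of $\Gamma_5$ are the $r_\ell^{\pm1}$, where $r_\ell$ has eigenvalue $\om$ on the line $\ell$. The $r_\ell$ are all conjugate. The element $\bar z_n$ acts by $(-\om)^n$ on the span of $\rho_1,\dots,\rho_{n-1}$, and trivially on its orthogonal. The scalars in $\Gamma_5$ form the group $\langle \bar z_5 \rangle$ of order 6.
\item[(R2)] The group $\Gamma_4$ is the stabilizer of a root $f$. It is transitive on the 12 lines orthogonal to $f$, and on the 27 lines adjacent to $\C f$.
\item[(R3)] The plane $\Pi$ spanned by two adjacent lines contains exactly four lines, which are pairwise adjacent, and so does $\Pi^\perp$. The pointwise stabilizer $\Gamma_\Pi$ of $\Pi$ is conjugate to $\Gamma_3$. It is generated by the reflections along any two lines of $\Pi^\perp$, and it permutes the lines of $\Pi^\perp$ as the alternating group $\mathfrak{A}_4$.
\end{itemize}
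For instance $\Gamma_\Pi = \Gamma_3$ when $\Pi$ is spanned by $f$ and $\rho_4$.

\begin{lemma} \label{lemorbit}
Let $\Pi$ be spanned by two adjacent lines $\ell,m$. The $\Gamma_\Pi$-orbit of a line which lies neither in $\Pi$ nor in $\Pi^\perp$ has at least 8 elements. In particular $\Gamma_\Pi$ is transitive on the 8 lines which are orthogonal to $\ell$ and adjacent to $m$.
\end{lemma}
\begin{proof}
An element of $\Gamma_\Pi$ which stabilizes such a line fixes its projection to $\Pi$ pointwise. It therefore fixes the line pointwise, and so it fixes a nonzero vector of $\Pi^\perp$. The stabilizer of a nonzero vector in $G_4$ has order at most 3. This proves the first claim. Among the 12 lines orthogonal to $\ell$, four lie in $\Pi^\perp$ and none lies in $\Pi$, whence the second one.
\end{proof}

\subsection{Some idempotents} \label{sectidem}

We use the representations $S_b$ and $U_{a,b}$ of $H_3$, with the notation of \cite[\S 2]{MW}. The first one is $s_i \mapsto b$. The second one is the irreducible 2-dimensional representation in which $s_i$ has eigenvalues $a,b$. From now on $\nu$ is either $S_b$ (in cases 1 and 2) or $U_{a,b}$ (in case 1). The full twist $z_3$ acts in $\nu$ by a scalar $\theta$, equal to $b^6$ and $-a^3b^3$ respectively.

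We let $\bar\nu$ denote the corresponding representation of $\Gamma_3$ and $\chi$ its character. For $S_b$ it is the trivial representation, and for $U_{a,b}$ the eigenvalues of $\bar\nu(r_i)$ are $1$ and $\om^2$. We set $\iota = \bar\nu(\bar z_3) = \pm1$.

The morphism $B_4 \to B_3$ which fixes $s_1,s_2$ and maps $s_3$ to $s_1$ sends $z_4$ to $z_3^2$. Through it we view $\nu$ as a representation of $H_4$, and $\bar\nu$ as one of $\Gamma_4$. Let $e_3$ be a primitive idempotent of $H_3$ attached to $\nu$. Let $e \in H_4$ be its product with the central idempotent of $H_4$ attached to $\nu$. Then $e$ is a primitive idempotent, and
\begin{equation} \label{eqidem}
e_3H_3e_3 = \OO e_3, \qquad z_3e = ez_3 = \theta e, \qquad y_4e = ey_4 = \theta e.
\end{equation}
The kernel $N$ of $\Gamma_4 \to \Gamma_3$ has order 27, and
\begin{equation} \label{eqebar}
e \equiv e_3 \cdot \frac{1}{27}\sum_{g \in N} g \pmod h.
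\end{equation}

\section{An identity on 5 strands}

The goal of this section is the following statement.

\begin{prop} \label{propH5}
For every $g \in eH_5e$, the element $(z_5 - a^2\theta)g$ of $H_5 \otimes K$ belongs to $K[z_5]\,e$.
\end{prop}

\subsection{The induced representation}

The reduction of $H_5e$ modulo $h$ is the representation $M$ of $\Gamma_5$ induced from the representation $\bar\nu$ of $\Gamma_4$. We write $M = \bigoplus_{\xi^6=1} M_\xi$, where $\bar z_5$ acts on $M_\xi$ by $\xi$. Each $M_\xi$ is induced from the stabilizer $\Gamma_4 \times \langle \bar z_5\rangle$ of $\C f$. It is thus a unitary representation with an orthogonal decomposition $M_\xi = \bigoplus_\ell F_\ell$ indexed by the lines, where $gF_\ell = F_{g\ell}$. By (R1) we have $r_{\C f} = \bar z_5^{\,2}\bar z_4^{\,-1}$, and $\bar\nu(\bar z_4)=1$. Therefore $r_\ell$ acts on $F_\ell$ by $\xi^2$.

Let $\ell,m$ be adjacent lines, spanning a plane $\Pi$. Exactly two 3-cycles of $\mathfrak{A}_4$ map a given point to another one, and they are not conjugate. We can therefore label the two other lines of $\Pi$ in such a way that $r_{\ell_1}$ and $r_{\ell_2}^{-1}$ map $\ell$ to $m$. No other reflection does so. Also note that, by (R3), no reflection maps a line to an orthogonal one.

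We define $J \in \End_{\Gamma_5}(M_\xi)$ by its blocks $J_{m\ell} : F_\ell \to F_m$. The block $J_{m\ell}$ is the restriction of $r_{\ell_1}$ if $\ell,m$ are adjacent, and it is $0$ otherwise.

\begin{lemma} \label{lemJ}
The algebra $\End_{\Gamma_5}(M_\xi)$ is generated by $J$. Consequently $M_\xi$ is multiplicity-free, and $J$ has distinct eigenvalues on its irreducible constituents.
\end{lemma}
\begin{proof}
By (R2) an endomorphism is determined by three blocks, attached to an equal, an adjacent and an orthogonal pair of lines. The first block is a scalar, since $\bar\nu$ is irreducible. The second one is a multiple of $J_{m\ell}$, since $\Gamma_\Pi$ acts irreducibly on $F_\ell$ and $F_m$.

Let $\ell \perp \ell'$. Let $E \subset F_\ell$ be the $\xi^2$-eigenspace of $r_{\ell'}$, and let $E' \subset F_{\ell'}$ be the $\xi^2$-eigenspace of $r_\ell$. Both have dimension at most 1. The third block $j : F_\ell \to F_{\ell'}$ commutes with $r_\ell$ and $r_{\ell'}$, so it vanishes on $E^\perp$ and has its image in $E'$. It is thus unique up to a scalar. It remains to prove that, if some endomorphism has $j \neq 0$, then the block
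$$
(J^2)_{\ell'\ell} = \sum_m J_{\ell'm}J_{m\ell}
$$
is nonzero. Here $m$ runs through the lines adjacent to both $\ell$ and $\ell'$.

Fix such an $m$. Because $\bar\nu$ factors through $\Gamma_4 \to \Gamma_3$, the reflection $r_{\ell'}$ acts on $F_\ell$ in the same way as $r_k$, for some line $k$ orthogonal to $\ell$ and $m$. Hence $J_{m\ell}E$ is the $\xi^2$-eigenline of $r_k$ in $F_m$. Similarly $J_{\ell'm}^{-1}E'$ is the $\xi^2$-eigenline in $F_m$ of some $r_{k'}$ with $k' \perp m$. These two eigenlines are not orthogonal. This is clear if $\dim F_m = 1$. If $\dim F_m = 2$ and they were, then $r_k$ and $r_{k'}$ would act as two distinct commuting conjugates of $\bar\nu(r_1)$, whereas two distinct conjugates of $r_1$ generate $\Gamma_3$.

Since the blocks of $J$ are unitary, it follows that the trace of $j^*J_{\ell'm}J_{m\ell}$ is nonzero. By lemma \ref{lemorbit}, $\Gamma_5$ is transitive on the triples $(\ell,m,\ell')$ under consideration, so this trace does not depend on $m$. The sum over $m$ is therefore nonzero.
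\end{proof}

\begin{lemma} \label{lemphase}
With the notation above, $r_{\ell_2}^{-1}$ acts on $F_\ell$ as $(\iota\xi)^{-1}J_{m\ell}$.
\end{lemma}
\begin{proof}
The element $r_{\ell_2}r_{\ell_1}$ lies in the copy of $G_4$ acting on $\Pi$, and it stabilizes $\ell$. It has determinant $\om^2$, and its cube is $-1$ on $\Pi$. Hence it is equal to $-r_\ell^{-1}$ on $\Pi$. This means that
$$
r_{\ell_2}r_{\ell_1} = r_\ell^{-1}\,\bar z_5^{\,3}\,w,
$$
where $w$ is the central involution of $\Gamma_\Pi$. The three factors act on $F_\ell$ by $\xi^{-2}$, $\xi^3$ and $\iota$, whence the conclusion.
\end{proof}

\subsection{The eigenvalues of the full twist}

We now prove proposition \ref{propH5}. Let $u(X) = u_0 + \alpha X + \beta X^{-1}$ take the values $u_b,u_c,u_a$ at $X = 1,\om,\om^2$. We have
$$
(u_0,\alpha,\beta) = \tfrac13(0,\,1-\om^2,\,1-\om) \mbox{ in case 1}, \qquad
(u_0,\alpha,\beta) = \tfrac13(-1,\,-4\om,\,-4\om^2) \mbox{ in case 2}.
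$$
In both cases $\alpha \neq 0$, $\beta = -\eps\om\alpha$ and $u_a = 9u_0$.

Let $\lambda$ be an irreducible constituent of $M_\xi$, of dimension $d$, and let $\theta_\lambda$ be the scalar by which $z_5$ acts on its lift to $H_5$. Since $z_5$ is a product of 20 conjugates of $s_1$, we have $\theta_\lambda^d = \det(s_1)^{20}$. The multiplicities of $b,c,a$ as eigenvalues of $s_1$ are those of $1,\om,\om^2$ as eigenvalues of $\lambda(r_1)$. Therefore
$$
\theta_\lambda = b_0^{20}\,\xi\exp(\sigma_\lambda h), \qquad \sigma_\lambda = \frac{20}{d}\,\mathrm{Trace}\ \lambda(u(r_1)).
$$
As the 40 reflections $r_\ell$ are conjugate, $\sigma_\lambda$ is the eigenvalue on $\lambda$ of the central element $\Sigma = \frac12\sum_\ell u(r_\ell)$.

Let $\bar u$ be the mean of $u$ over the eigenvalues of $\bar\nu(r_1)$. The diagonal block of $2\Sigma$ on $F_\ell$ receives $u(\xi^2)$ from $\ell$, then $12\bar u$ from the orthogonal lines, and $27u_0$ from the adjacent ones. The other blocks are given by lemma \ref{lemphase}. We get that, on $M_\xi$,
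$$
2\Sigma = u(\xi^2) + 12\bar u + 27u_0 + \alpha\left(1 - \frac{\eps\om}{\iota\xi}\right)J.
$$

Assume first $\xi \neq \iota\eps\om$. Then the coefficient of $J$ is nonzero, and by lemma \ref{lemJ} the $\theta_\lambda$ attached to the constituents of $M_\xi$ are pairwise distinct.

Assume now $\xi = \iota\eps\om$. Then $u(\xi^2) = u_a$, hence $\sigma_\lambda = 6\bar u + 2u_a$. Moreover $b_0^{20}\xi = \iota\om b_0^8 = a_0^2\,\iota b_0^6$. Since $\theta = \iota b_0^6\exp(6\bar uh)$, we get $\theta_\lambda = a^2\theta$ for every constituent of this $M_\xi$.

Finally, distinct values of $\xi$ give values of $\theta_\lambda$ which differ modulo $h$. Thus $eH_5e \otimes K$ is a product of copies of $K$ indexed by the constituents of $M$, and $a^2\theta$ is the only value which may be repeated among the coordinates of $z_5e$. The element $(z_5-a^2\theta)g$ vanishes at the corresponding coordinates, and the proposition follows by Lagrange interpolation. \qed

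\section{A relation between trivial links}

\subsection{Tangles}

We consider $\OO$-linear combinations of unoriented framed tangles, modulo the skein and framing relations. The product $XY$ is obtained by putting $X$ above $Y$. We let $\TT_n$ denote the algebra of tangles with $n$ ends at the top and $n$ at the bottom, and we set $\Sk = \Sk_i \otimes \OO$. There are morphisms $H_n \to \TT_n$ and $\TT_n \to \TT_{n+1}$, the latter adding a strand on the right, and we omit them from the notation. We let $t$ denote the operator which adds a trivial component, so that $T_n = t^{n-1}T_1$.

We let $\cu$ denote the tangle made of vertical strands and, on their right, of an arc joining the last two top ends. We let $\ca$ denote the same tangle upside down. The number of vertical strands will be clear from the context. Closing the last strand of $U \in \TT_n$ gives
$$
\cl(U) = \ca U\cu \in \TT_{n-1},
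$$
and closing all of them gives $\tr(U) \in \Sk$. The framing convention is that of the Kauffman bracket: $s_n\cu = a\cu$ and $\ca s_n = a\ca$ when the arc is in position $(n,n+1)$, and $\cl(s_n^{\pm1}) = a^{\mp1}$.

We let $\eta_k$ denote the 2-strand tangle made of a \emph{horizontal} row of $k$ crossings $s$, or of $-k$ crossings $s^{-1}$ if $k<0$. Thus $\eta_{\pm1} = s^{\pm1}$ and $\eta_0 = \cu\ca$. A quarter turn maps $\eta_k$ to $s^{-k}$. Since tangles are unoriented, the skein relation gives
\begin{equation} \label{eqeta}
\eta_{k-3} = p_1\eta_{k-2} - p_2\eta_{k-1} + p_3\eta_k.
\end{equation}
Finally we let $\Omega_n = \cl(y_{n+1}) = \cl(y_{n+1}^{-1})$. It consists of $n$ vertical strands and a circle around them.

\begin{lemma} \label{lemisot}
Let $\cu$, $\ca$ and $\eta_k$ be placed in position $(n,n+1)$.
\begin{enumerate}
\item The elements $z_n$ and $\Omega_n$ are central in $\TT_n$.
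\item We have $z_{n+1}\cu = a^2\cu z_{n-1}$, \ $s_ny_n\cu = a\,y_n^{-1}\cu$ \ and \ $s_{n-1}s_n^2s_{n-1}\cu = \cu$.
\item For $U \in \TT_n$ and $i,j \in \{-1,1\}$, we have
$$
\cl(s_n^iUs_n^j)\,\cu = \eta_{i+j}\,U\cu, \qquad \ca\,\cl(s_n^iUs_n^j) = \ca U\,\eta_{i+j}.
$$
\end{enumerate}
\end{lemma}
\begin{proof}
A full twist, or a circle around all the strands, can be slid along any tangle. This proves (i).

The braid $z_{n+1}z_{n-1}^{-1}s_n^{-2}$ moves the last two strands together around the other ones, so it acts trivially on $\cu$. This is the first formula of (ii). The second one follows, because $z_{n+1}z_{n-1}^{-1} = y_ns_ny_ns_n$. In the third one, a single strand goes around both ends of the arc.

In the diagram $\cl(s_n^iUs_n^j)$, the two crossings are joined by two arcs which bound a bigon, namely the part of the last strand which runs along $U$, and the closing arc. Bend the last bottom end upwards, and carry the lower crossing along with it. This crossing is turned by an angle $\pi$, which preserves its type, and it arrives on the right of the upper one. The two crossings now form a horizontal row above $U\cu$. This row is $\eta_{i+j}$, after a Reidemeister move II if $i=-j$. Bending the last top end downwards gives the other formula of (iii).
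\end{proof}

\subsection{Closing up the identity}

\begin{prop} \label{propquad}
For all $U,U' \in e\TT_4e$ we have, inside $\Sk \otimes K$,
$$
\tr\big(\cl(U)\,\cl(U')\big) = \tr\big(\cl(e)\,\cl(UU')\big).
$$
\end{prop}
\begin{proof}
We let $s = s_4$ and $\kappa = \theta^2/a^2$, and we place $\cu,\ca,\eta_k$ in position $(4,5)$. We set
$$
D_k = \tr(\ca\,U\eta_kU'\,\cu) - \tr(\ca\,e\,\eta_k\,UU'\,\cu).
$$
The claim is that $D_0=0$. By \eqref{eqidem} we have $z_5e = \theta^2y_5e$, and $y_5s^{-1} = sy_4$. Therefore
$$
g := (z_5-a^2\theta)\,es^{-1}e = a^2\theta\; e(\kappa s - s^{-1})e.
$$

For $X \in e\TT_4e$, lemma \ref{lemisot} gives $z_5X\cu = a^2Xz_3\cu = a^2\theta X\cu$, hence $gX\cu = 0$. Taking $X = U'$ and $X = UU'$ we get
$$
D_{-1} = \kappa D_1.
$$

By proposition \ref{propH5} we have $g \in K[z_5]e$. Since $z_5$ is central in $\TT_5$, it follows that $Ug = gU$. We multiply this equality on the right by $U's^j$, for $j = \pm1$, and close the five strands. By lemma \ref{lemisot} (iii), the closure of $Xs^iYs^j$ is $\tr(\ca X\eta_{i+j}Y\cu)$ for all $X,Y \in \TT_4$. We obtain $D_{j-1} = \kappa D_{j+1}$, that is
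$$
D_{-2} = \kappa D_0, \qquad D_0 = \kappa D_2.
$$

The relation \eqref{eqeta} for $k=1$ and $k=2$ now reads
$$
(\kappa+p_2)D_0 = (p_1\kappa+p_3)D_1, \qquad (p_1\kappa+p_3)D_0 = \kappa(\kappa+p_2)D_1.
$$
Hence $D_0$ is annihilated by
$$
\kappa(\kappa+p_2)^2 - (p_1\kappa+p_3)^2 = (\kappa-a^2)(\kappa-b^2)(\kappa-c^2).
$$
In case 1, $\kappa$ is $b^{12}$ or $b^6$, while $a^2,b^2,c^2$ are $1,b^2,b^{-2}$. In case 2 we have $\kappa = A^{18}$, while $a^2,b^2,c^2$ are $A^{-6},\om^2A^2,\om A^2$. The product is thus nonzero in $K$, and $D_0=0$.
\end{proof}

\subsection{Reduction to trivial links}

Since the trivial links do not generate $\Sk$, we need to check that the links to which we apply proposition \ref{propquad} belong to their span.

\begin{lemma} \label{lemspan} {\ }
\begin{enumerate}
\item We have $\tr(e_3) = \psi(t)T_1$ for some $\psi \in \OO[t]$ of degree at most 2.
\item Let $\cu,\ca$ be in position $(4,5)$. For all $g \in H_5$ we have $e_3\,\ca g\cu\,e_3 \in \OO e_3 + \OO\,te_3$.
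\item If the image in $\Gamma_5$ of $g \in B_5$ maps $\rho_4$ to an orthogonal vector, then $e_3\,\ca g\cu \in h\TT_3$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \cite[proposition 2.2]{MW}, $H_3/[H_3,H_3]$ is spanned by $1$, $s_1^{\pm1}$, $s_1s_2$, $s_1s_2^{-1}$, $s_1^{-1}s_2^{-1}$ and $(s_1^{-1}s_2)^2$. The first six braids close to trivial links, up to framing. The last one closes to the figure-eight knot. The skein relation, applied to one of its clasps, expresses it in terms of a trefoil and two unknots. The trefoil is the closure of an element of $H_2$, hence a combination of $T_1$ and $T_2$. This proves (i).

Let $\Lambda \subset B_5$ be generated by $s_1$, $s_2$, $s_3s_4^2s_3$ and $z_5$. By lemma \ref{lemisot} (ii) and its upside-down version, every $k \in \Lambda$ satisfies $k\cu \in \cu H_3$ and $\ca k \in H_3\ca$.

We claim that the image $\bar\Lambda$ of $\Lambda$ in $\Gamma_5$ is the stabilizer of $\C\rho_4$. It is contained in it, because $\Lambda$ commutes with $s_4$. It contains the scalars, the group $\Gamma_3$, and the reflection along $r_3r_4^2r_3\rho_2$. This vector is orthogonal to $\rho_4$, and its coordinate on the basis vector $\rho_4$ is nonzero, so it is outside the span of $\rho_1,\rho_2$. By lemma \ref{lemorbit}, $\bar\Lambda$ then contains the reflections along all 12 lines orthogonal to $\rho_4$. The claim follows from (R2).

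By (R2) again there are three double cosets of $\bar\Lambda$, according to whether $\C\rho_4$ is mapped to itself, to an adjacent line or to an orthogonal one. They are represented by $w = 1$, $s_3$ and $s_3s_4s_2s_3$. So every braid $g$ is congruent modulo $hH_5$ to a scalar multiple of some $kwk'$, with $k,k' \in \Lambda$.

For the first two values of $w$, the tangle $\ca w\cu$ is $t$ and $a^{-1}$. For the third one it is $\cu'\ca'$, where the arcs $\cu',\ca'$ are in position $(2,3)$. Now $e_3H_3\cu' = 0$. Indeed, if $\nu = S_b$ then $s_2$ acts by $b$ on $e_3H_3$ and by $a$ on $\cu'$. If $\nu = U_{a,b}$ then $z_3$ acts by $\theta$ on $e_3H_3$ and by $a^2$ on $\cu'$. Both $b-a$ and, in the latter case, $\theta-a^2$ are units of $\OO$. This proves (iii).

Let $P$ be the $\OO$-module of all the $e_3\ca g\cu e_3$, for $g \in H_5$. Since $e_3H_3e_3 = \OO e_3$, we have proved that $P = \OO e_3 + \OO\,te_3 + hP$. The module $P$ is finitely generated because $H_5$ is, so (ii) follows from Nakayama's lemma.
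\end{proof}

We now let $V = \Omega_4 + p_1p_3^{-1}\Omega_3 \in \TT_4$. We have $\Omega_4 = \cl(s_4y_4s_4)$ and $\eta_0y_4\cu = \Omega_3\cu$. By \eqref{eqeta} we also have $p_3\eta_2 = s_4^{-1} - p_1\eta_0 + p_2s_4$. Lemma \ref{lemisot} (iii) thus gives
\begin{equation} \label{eqV}
V\cu = p_3^{-1}(s_4^{-1}+p_2s_4)\,y_4\cu, \qquad \ca V = p_3^{-1}\,\ca y_4\,(s_4^{-1}+p_2s_4).
\end{equation}
By lemma \ref{lemspan} (ii), $\Omega_3e_3 = e_3\Omega_3$ belongs to $\OO[t]e_3$. As $\Omega_4$ is central, $V$ commutes with $e$. The same lemma, together with \eqref{eqV}, provides polynomials $\varphi_0,\varphi_1,\varphi_2 \in \OO[t]$ of degree at most 1 such that
$$
\cl(e) = \varphi_0\,e_3, \qquad \cl(eV) = \varphi_1\,e_3, \qquad \cl(VeV) = \varphi_2\,e_3.
$$
Applying proposition \ref{propquad} to $U = U' = eV$ we get the following.

\begin{cor} \label{corF}
The polynomial $F = \psi\cdot(\varphi_0\varphi_2-\varphi_1^2) \in \OO[t]$ has degree at most 4, and $F(t)T_1 = 0$ in $\Sk \otimes K$.
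\end{cor}

It remains to show that $F \neq 0$.

\section{The specialization to 3-moves}

In this section everything is reduced modulo $h$, and we write $a,b$ for $a_0,b_0$. We have
$$
p_1=p_2=0, \qquad s_i^3 = p_3 = a^3 = b^3, \qquad a^8=1, \qquad s_i = b\,r_i.
$$
We set $\mu = ab$, so that $\cl(r_n^{\pm1}) = \mu^{\mp1}$. In case 1 we have $\mu = \om$. In case 2 we set
$$
\delta = \mu+\mu^{-1} = A_0^2(\om-\om^2) = -b^2-b^{-2},
$$
and we have $\delta^2=3$.

\subsection{Closed 3-braids}

The first lemma is well known.

\begin{lemma} \label{lemindep}
The trivial links are linearly independent in $\Sk/h\Sk$.
\end{lemma}
\begin{proof}
Let $3^{\gamma(L)}$ be the number of Fox 3-colourings of $L$. It is preserved by 3-moves, and $\gamma(T_n)=n$. Let $\langle L\rangle$ be $1$ in case 1, and the Kauffman bracket with variable $b$ in case 2. Then $L \mapsto \langle L\rangle X^{\gamma(L)}$ defines a linear map $\Sk/h\Sk \to \C[X]$, which sends $T_n$ to a nonzero multiple of $X^n$.
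\end{proof}

\begin{lemma} \label{lemOmega}
Modulo $h$ we have $\Omega_1 = \eps$, $\Omega_3 = \bar z_3$ and $e\,\Omega_4 = e_3\,\Omega_4$.
\end{lemma}
\begin{proof}
First, $\Omega_1 = \cl(s_1^2) = a^3\cl(s_1^{-1}) = a^4$. Next, $\eta_2 = a^{-3}\eta_{-1}$, so lemma \ref{lemisot} (iii) gives
\begin{equation} \label{eqOmega}
\Omega_n\cu = a^{-3}s_n^{-1}y_n\cu, \qquad \ca\Omega_n = a^{-3}\,\ca y_ns_n^{-1}.
\end{equation}

From $y_3 = z_3s_1^{-2}$ and $z_3^2 = a^{12}$ we get $y_3^{-1} = a^{-1}s_1y_3$. By lemma \ref{lemisot} (ii) this implies $s_3y_3\cu = s_1y_3\cu$. As $s_1$ and $s_3$ commute, we get $\Omega_3\cu = a^{-3}s_1^{-1}y_3\cu = a^{-6}z_3\cu$. Bending the last end back gives $\Omega_3 = \bar z_3$.

We now place $\cu$ in position $(4,5)$ and let $v = s_4y_4^{-1}\cu$. By lemma \ref{lemisot} (ii) we have
$$
v = a^{-1}s_4^2y_4\cu = a^2s_4^{-1}y_4\cu = a^5\,\Omega_4\cu, \qquad s_4s_3^{-1}\cu = s_4^3s_3\cu = a^3s_3\cu.
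$$
Using $y_4 = s_3y_3s_3$ and $s_3s_4s_3^{-1} = s_4^{-1}s_3s_4$, we get
$$
s_3v = s_4^{-1}s_3y_3^{-1}\,s_4s_3^{-1}\cu = a^3s_4^{-1}s_3y_3^{-1}s_3\cu = a^2s_1s_4^{-1}y_4\cu = s_1v.
$$
Thus $r_3\Omega_4 = r_1\Omega_4$. Since $\Omega_4$ is central, the elements of $\Gamma_4$ which fix it form a normal subgroup, and this subgroup contains $N$. The conclusion follows from \eqref{eqebar}.
\end{proof}

We can now compute $\psi$. The conjugacy classes of $\Gamma_3$ and their closures are listed below, together with the character $\chi$ attached to $U_{a,b}$. For the last column, note that the closure of $\Omega_3$ is an unknot carrying three meridians, each of which contributes a factor $\Omega_1 = \eps$.
$$
\begin{array}{|c|c|c|c|c|c|}
\hline
\mbox{Class} & 1 & r_1^{\pm1} & (r_1r_2)^{\pm1} & r_1r_2^{-1} & \bar z_3 \\
\hline
\mbox{Size} & 1 & 4 \mbox{ each} & 4 \mbox{ each} & 6 & 1 \\
\hline
\mbox{Closure} & T_3 & \mu^{\mp1}T_2 & \mu^{\mp2}T_1 & T_1 & \eps T_1 \\
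\hline
\chi \mbox{ for } U_{a,b} & 2 & -\om^{\pm1} & \om^{\pm2} & 0 & -2 \\
\hline
\end{array}
$$
From $\tr(e_3) = \frac1{24}\sum_{g \in \Gamma_3}\chi(g^{-1})\tr(g)$ and lemma \ref{lemindep} we get
\begin{equation} \label{eqpsi}
24\,\psi \equiv \left\{
\begin{array}{ll}
(t-1)(t-3) & \mbox{in case 1, for } S_b, \\
2(t-1)(t+3) & \mbox{in case 1, for } U_{a,b}, \\
(t+\delta)(t+3\delta) & \mbox{in case 2.}
\end{array}\right.
\end{equation}
In particular $\psi \not\equiv 0$. By taking closures, a congruence $\varphi e_3 \equiv \varphi'e_3$ between polynomial multiples of $e_3$ therefore implies $\varphi \equiv \varphi'$.

\subsection{The three partial closures}

\begin{lemma} \label{lemphi}
Modulo $h$ we have $\varphi_1 = \pm1$, $\varphi_2 = t$ and
$$
27\,\varphi_0 = t + a^2 + a^{-2} + 8\,\frac{\mu\chi(r_1)+\mu^{-1}\chi(r_1^{-1})}{\chi(1)}.
$$
\end{lemma}
\begin{proof}
Modulo $h$ we have $V = \Omega_4$, hence $eV = e_3\Omega_4$. By \eqref{eqOmega} and lemma \ref{lemOmega},
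$$
\cl(\Omega_4) = a^{-3}\,\ca s_4^{-1}y_4\cu = a^{-4}\Omega_3 = \eps\bar z_3,
$$
so $\varphi_1 = \eps\iota$. Using also lemma \ref{lemisot} (ii),
$$
\cl(\Omega_4^2) = a^{-6}\,\ca y_4s_4^{-2}y_4\cu = a^{-9}\,\ca y_4s_4y_4\cu = a^{-8}\,\ca\cu = t,
$$
so $\varphi_2 = t$.

By \eqref{eqebar}, it remains to compute $e_3\sum_{g \in N}\cl(g)$. The stabilizer of $\rho_4$ in $\Gamma_4 = N \rtimes \Gamma_3$ is $\Gamma_3$, and all the vectors $g\rho_4$ have the same nonzero inner product with $f$. Hence $g \mapsto \C g\rho_4$ is a bijection from $N$ to the set of lines adjacent to $\C f$. It is equivariant for $\Gamma_3$, acting on $N$ by conjugation. We go through the orbits.

\begin{itemize}
\item The identity contributes $t$.
\item The central elements $\bar z_4^{\,\pm1} = b^{\mp6}\bar z_3y_4^{\pm1}$ belong to $N$. They contribute $b^{\mp6}\bar z_3\Omega_3 = a^{\pm2}$.
\item The elements $(r_3r_1^{-1})^{\pm1}$ commute with $r_1$, so by lemma \ref{lemorbit} their orbits have 8 elements. These two orbits are distinct, because $r_3\rho_4$ and $r_3^{-1}\rho_4$ have different inner products with $\rho_4$. We have $\cl((r_3r_1^{-1})^{\pm1}) = \mu^{\mp1}r_1^{\mp1}$. By Schur's lemma the orbits contribute $8\mu^{\mp1}\chi(r_1^{\mp1})/\chi(1)$.
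\item None of the 19 elements above maps $\rho_4$ to an orthogonal vector. The 8 remaining ones thus correspond to the 8 lines which are adjacent to $\C f$ and orthogonal to $\rho_4$. They contribute $0$, by lemma \ref{lemspan} (iii).
\end{itemize}
Adding these contributions gives the formula.
\end{proof}

In the three situations of \eqref{eqpsi}, $27\varphi_0$ is respectively $t-6$, $t+6$ and $t+8\delta$. Hence $27(\varphi_0\varphi_2-\varphi_1^2)$ is respectively
$$
(t+3)(t-9), \qquad (t-3)(t+9), \qquad (t-\delta)(t+9\delta).
$$
We have proved the following.

\begin{prop} \label{propFbar}
Up to a nonzero constant, the reduction of $F$ modulo $h$ is
$$
\begin{array}{ll}
(t-1)(t^2-9)(t-9) & \mbox{in case 1, for } S_b, \\
(t-1)(t^2-9)(t+9) & \mbox{in case 1, for } U_{a,b}, \\
(t^2-3)(t+3\delta)(t+9\delta) & \mbox{in case 2.}
\end{array}
$$
In particular $F$ has degree 4, and its leading coefficient is a unit of $\OO$.
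\end{prop}

\section{Link invariants}

\subsection{Proof of theorem \ref{theomain}}

The linear relations between trivial links in $\Sk \otimes K$ are the $G(t)T_1=0$, for $G$ in some ideal of $K[t]$. This ideal is nonzero by corollary \ref{corF} and proposition \ref{propFbar}. We let $G_0$ denote its monic generator.

We first bound the degree of $G_0$. It divides each of the polynomials $F$, which are monic up to a unit. By Gauss's lemma $G_0 \in \OO[t]$, and its reduction modulo $h$ divides theirs. In case 1, comparing $S_b$ and $U_{a,b}$ gives $\deg G_0 \leq 3$. In case 2 we may replace $\om$ by $\om^2$ throughout, while keeping $A_0$. This does not change $\Sk$, and it replaces $\delta$ by $-\delta$. Comparing the two resulting polynomials gives $\deg G_0 \leq 2$.

Now, if a linear form on $\Sk \otimes K$ takes the value $\tau^{n-1}$ on each $T_n$, then $\tau$ is a root of $G_0$. In case 1 there are three such forms.
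\begin{itemize}
\item The constant invariant gives $\tau=1$.
\item The polynomial $Q$ of \cite{BLM} satisfies $s+s^{-1} = z(1+\eta_0)$ and $s\eta_0 = \eta_0$, hence the relation $(s-1)(s^2-zs+1)=0$. For $z = -1-x$ it gives $\tau = 2z^{-1}-1 = -(x+3)/(x+1)$.
\item For the Kauffman bracket \cite{KAU} with variable $B$, the half twist has eigenvalues $B$ and $-B^{-3}$. For the product of the brackets with variables $B$ and $B^{-1}$, it is therefore diagonalizable with eigenvalues $1,-B^4,-B^{-4}$. Choosing $B \in \OO$ with $B^4=-b$ gives $\tau = (B^2+B^{-2})^2 = x+3$.
\end{itemize}
It follows that
$$
(x+1)\,G_0(t)T_1 = (t-1)(t-x-3)\big((x+1)t+x+3\big)T_1 = R_1.
$$
In case 2 we have $a = -b^{-3} = -c^{-3}$, so the Kauffman brackets with variables $b$ and $c$ are two such forms. It follows that
$$
G_0(t)T_1 = (t+b^2+b^{-2})(t+c^2+c^{-2})T_1 = R_2.
$$

The elements $x$ and $A$ of $\OO$ are not constant, so $K$ is an extension of $\Q(x)$ in case 1 and of $\Q(A)$ in case 2. The description of the relations thus descends to these fields, and in particular $R_i$ is a torsion element of $\Sk_i$. It is nonzero, because its image in $\Sk/h\Sk$ is nonzero by lemma \ref{lemindep}. This completes the proof. \qed

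\subsection{Other values of the parameters}

\begin{remark}
Since $R_i$ is annihilated by a nonzero polynomial, the relation $R_i=0$ holds for all but finitely many complex values of $x$ or $A$. We have not determined the exceptional values. They include $x=0$ and $A^4=-1$, by lemma \ref{lemindep}. They also include $x=1$, for which any function of the number of components satisfies the skein relation. This last point is the one at which Marin and Wagner find infinitely many Markov traces, see \cite[\S 5.4]{MW}.
\end{remark}

\begin{remark}
If $a,b,c$ are independent variables, the fourth skein module vanishes over $\Q(a,b,c)$, for a much simpler reason. The eigenvalues of $z_3$ in $H_3$ are then $a^6$, $-a^3b^3$, $a^2b^2c^2$ and their images under the permutations of $a,b,c$. None of them is $a^2$, while $z_3\cu = a^2\cu$. So the tangle made of a strand and an arc is zero, and every nonempty link contains it up to isotopy.
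\end{remark}

\begin{thebibliography}{99}

\bibitem{BBG} R. P. Bakshi, B. A. Burton, H. Guo, D. Ibarra, G. Montoya-Vega, S. Mukherjee, J. H. Przytycki, \emph{The Montesinos-Nakanishi 3-move conjecture for links up to 20 crossings}, arXiv:2502.17711.

\bibitem{FUND} R. P. Bakshi et al., \emph{Fundamentals of cubic skein modules}, preprint, 2025.

\bibitem{BLM} R. D. Brandt, W. B. R. Lickorish, K. C. Millett, \emph{A polynomial invariant for unoriented knots and links}, Invent. Math. 84 (1986), 563--573.

\bibitem{BM} M. Brou\'e, J. Michel, \emph{Sur certains \'el\'ements r\'eguliers des groupes de Weyl et les vari\'et\'es de Deligne-Lusztig associ\'ees}, in Finite reductive groups, Progr. Math. 141, Birkh\"auser, 1997, 73--139.

\bibitem{COX1} H. S. M. Coxeter, \emph{Factor groups of the braid group}, Proc. Fourth Canad. Math. Congress (Banff, 1957), Univ. of Toronto Press, 1959, 95--122.

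\bibitem{COX2} H. S. M. Coxeter, \emph{Regular complex polytopes}, 2nd edition, Cambridge Univ. Press, 1991.

\bibitem{DP} M. K. D\c{a}bkowski, J. H. Przytycki, \emph{Burnside obstructions to the Montesinos-Nakanishi 3-move conjecture}, Geom. Topol. 6 (2002), 355--360.

\bibitem{KAU} L. H. Kauffman, \emph{State models and the Jones polynomial}, Topology 26 (1987), 395--407.

\bibitem{LT} G. I. Lehrer, D. E. Taylor, \emph{Unitary reflection groups}, Cambridge Univ. Press, 2009.

\bibitem{MAR} I. Marin, \emph{The cubic Hecke algebra on at most 5 strands}, J. Pure Appl. Algebra 216 (2012), 2754--2782.

\bibitem{MW} I. Marin, E. Wagner, \emph{Markov traces on the Birman-Wenzl-Murakami algebras}, arXiv:1403.4021.

\bibitem{OHT} T. Ohtsuki (ed.), \emph{Problems on invariants of knots and 3-manifolds}, Geom. Topol. Monogr. 4 (2002), 377--572.

\bibitem{ORE} S. Yu. Orevkov, \emph{Markov trace on Funar algebra}, preprint, 2012.

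\bibitem{PRZ} J. H. Przytycki, \emph{Skein module deformations of elementary moves on links}, Geom. Topol. Monogr. 4 (2002), 313--335, arXiv:math/0312527.

\bibitem{PT} J. H. Przytycki, T. Tsukamoto, \emph{The fourth skein module and the Montesinos-Nakanishi conjecture for 3-algebraic links}, J. Knot Theory Ramifications 10 (2001), 959--982.

\bibitem{TW} I. Tuba, H. Wenzl, \emph{Representations of the braid group $B_3$ and of $SL(2,\Z)$}, Pacific J. Math. 197 (2001), 491--510.

\end{thebibliography}

\end{document}
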